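\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
For every $n\geq 3$, we construct an immortal mean curvature flow of smooth embedded connected hypersurfaces in a closed smooth Riemannian $(n+1)$-manifold, which converges with multiplicity $2$ to an unstable minimal hypersurface. This disproves a conjecture of Chen and Sun.
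\end{abstract}

\title[Multiplicity $2$ convergence to an unstable hypersurface]{Mean curvature flow with multiplicity $2$ convergence to an unstable minimal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A hypersurface moving by mean curvature loses area as fast as it can, so a flow that survives for all time should settle down on a minimal hypersurface. This makes the flow a natural tool for finding minimal hypersurfaces; see \cite{HK19,MS24}. The main obstacle to reading off the limit from the flow is that several sheets may collapse onto it.

Ilmanen \cite{Ilm95} conjectured that such a collapse never happens at a finite time singularity, and Bamler--Kleiner \cite{BK23} proved this for surfaces. In higher dimensions it is known under extra hypotheses, such as a bound on $\int|A|^n$ \cite{HW26}. At infinite time the collapse does happen: Chen and Sun found flows converging with multiplicity $2$ in $\R^3$ \cite{CS23} and in $S^n\times[-1,1]$ \cite{CS24}. Their limits are stable, and they conjectured that this is necessary.

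\begin{conjecture}[{\cite[Conjecture 1.3]{CS24}}]\label{conj}
If a mean curvature flow of closed embedded hypersurfaces in a Riemannian manifold converges as $t\to\infty$ to an unstable minimal hypersurface, then the multiplicity of the convergence is $1$.
\end{conjecture}

The conjecture is restated for almost regular flows by Mramor--Sun \cite{MS24}, and it underlies the flow heuristics in the work of Chu--Li on minimal tori \cite{CL24}. Its analogues in min-max theory are theorems of Zhou \cite{Zho20} and Wang--Zhou \cite{WZ23}. It is also what the linearized equation predicts: the gap between two sheets is a positive solution, and on an unstable hypersurface positive solutions grow.

In this paper, we show that the conjecture fails in every ambient dimension at least $4$.

\begin{theorem}\label{main}
For every $n\geq3$, there exist a closed smooth Riemannian manifold $(N^{n+1},g)$, a closed connected embedded two-sided totally geodesic hypersurface $\Sigma\subset N$ which is unstable, and a smooth immortal mean curvature flow $(M(t))_{t\geq0}$ of closed connected embedded hypersurfaces, such that $M(t)$ converges to $\Sigma$ with multiplicity $2$ as $t\to\infty$.
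\end{theorem}

The convergence holds as $t\to\infty$, without passing to a subsequence. We have $M(t)\to\Sigma$ in the Hausdorff distance and $M(t)\to2\Sigma$ as varifolds. Moreover, there are two moving hypersurfaces of $\Sigma$ such that, outside any fixed neighborhood of them, $M(t)$ consists of two graphs over $\Sigma$ that tend to zero smoothly.

Our metric is not real analytic, and the construction needs $n\geq3$. The theorem says nothing about surfaces in three-manifolds, or about Ilmanen's conjecture in Euclidean space. It does show that a proof of multiplicity one in higher dimensions cannot rest on instability and embeddedness alone. We expect that analyticity is the missing hypothesis.

\begin{conjecture}
Conjecture \ref{conj} holds in closed real analytic Riemannian manifolds.
\end{conjecture}

Here is the plan of the proof. It suffices to treat $n=3$. The limit $\Sigma$ is a torus bundle over a circle with hyperbolic monodromy. We first drive two hypersurfaces, each a union of fibers, towards $\Sigma$ along a spiral. They cross along tori which travel around the base circle infinitely many times. We then replace each crossing by a Scherk tower times a closed geodesic of the torus. The monodromy stretches this geodesic as the crossing travels, so the necks become longer and finer while the topology stays fixed. They eventually hold the two sheets together along a whole hypersurface of $\Sigma$, and this defeats the instability.

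The necks acquire more and more unstable modes along the geodesic. These are not excited where the flow is invariant under translation along the geodesic, but the monodromy prevents this symmetry from being global. We therefore solve an invariant model problem exactly, and transplant the solution with a doubly exponentially small error. The error is removed by changing the metric in two thin strips beside the path of the necks. The spiral is chosen so that the change made for one time can disturb only earlier times, where it is negligible.

Several ingredients come from elsewhere. Desingularization by Scherk towers is due to Kapouleas \cite{Kap97} and Traizet \cite{Tra96}, and the analysis of the Jacobi operator through the Gauss map follows Montiel--Ros \cite{MR91}. Spiraling gradient lines for smooth non-analytic data appear in Topping's work on the harmonic map flow \cite{Top97}. Changing a smooth metric to make a given hypersurface an exact solution is an idea used by Simon \cite{Sim23}.

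\section{Preliminary}

Let $e^{\pm c\pi}$ be the eigenvalues of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with $c>0$, and let $\beta=c/100$. We use a slow time $s$, related to $t$ by $ds/dt=\delta$, where
\[
\delta=e^{-\beta s},\qquad \e=e^{-cs}.
\]
We write $A\lesssim B$, or $A=O^*(B)$, if $|A|\leq Cs^CB$ for large $s$. Such polynomial factors are always beaten by a positive power of $\delta$. The flow will start at a large value $s_0=s(t_0)$, and no constant depends on $s_0$. We fix a H\"older exponent $\alpha\in(0,1)$.

\subsection{Metric on a torus bundle and circle invariant flows}
Let $B$ be the round $\R P^2$ minus a point, written as the quotient of
\[
\Big(\R^2,\ g_B=\frac{dx^2}{1+\zeta^2}+\frac{d\zeta^2}{(1+\zeta^2)^2}\Big)
\]
by $(x,\zeta)\mapsto(x+\pi,-\zeta)$. For $\ell\in\R^2$, the curve $\zeta=\ell\cdot(\cos x,\sin x)$ is a closed geodesic of length $\pi$, which we call the {\bf line} $\ell$. A tangent vector $\xi$ to the space of lines gives a normal Jacobi field $J_\xi$, and we equip this space with the metric $\ip{\xi}{\xi'}=\int_\ell J_\xi J_{\xi'}$.

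Let $T^2=\R^2/2\pi\Z^2$ and let $\sigma:T^2\to S^1=\R/2\pi\Z$ be the first coordinate. Choose linear coordinates $y=(y_1,y_2)$ with $\sigma=y_1+y_2$ in which the matrix above is $(y_1,y_2)\mapsto(e^{-c\pi}y_1,e^{c\pi}y_2)$. Let $N_0\to B$ be the torus bundle with this monodromy. For a smooth function $F$ on $B$, the metric
\[
g_F=g_B+e^{2cx+2F}dy_1^2+e^{-2cx}dy_2^2
\]
descends to $N_0$. Its fibers have area proportional to $e^F$. We work in $N_0$ and pass to a double cover at the end.

The function $\sigma$ does not descend to $N_0$, so we introduce a model in which it does. Let $\vartheta$ be a smooth $\pi$-periodic function with $\vartheta(x)=x$ for $|x|\leq1$, and put $\hat x=s+\vartheta(x-s)$. On $B\times S^1$ define
\[
\hat\e=(e^{2c\hat x}+e^{-2c\hat x-2F})^{-1/2},\qquad \hat g_t=g_B+\hat\e^2d\sigma^2,\qquad W=e^F/\hat\e .
\]
Note that $\hat\e$ is comparable to $\e$, and depends on $F$ only through a factor $1+O(\e^4)$. For a surface with unit normal $\nu$, put $\cH=\dv\nu+\pr_\nu\log W$. A family of surfaces with normal velocity $V$ is a {\bf model flow} if $V+\cH=0$. We use two facts.
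\begin{enumerate}
\item[(M1)] Over the region $|x-s|\leq1$, the map $(x,\zeta,y)\mapsto(x,\zeta,\sigma)$ is a Riemannian submersion from $g_F$ to $\hat g_t$, whose fibers have length proportional to $W$. Hence over this region the preimage of a model flow is a mean curvature flow.
\item[(M2)] For a curve $\Gamma\subset B$, the value of $\cH$ on $\Gamma\times S^1$ is the geodesic curvature plus $\pr_\nu F$. This is also the mean curvature of the preimage of $\Gamma$ in $N_0$.
\end{enumerate}
Under a normal variation $w\nu$, the derivative of $\cH$ is $-Lw$, where
\[
L=\Delta+\nabla\log W\cdot\nabla+U,\qquad U=|A|^2+\Ric(\nu,\nu)-\Hess\log W(\nu,\nu).
\]
This operator is symmetric for $d\mu=W\,dA$. If $F=0$ and the surface is a line times $S^1$, it equals $L_c=\pr_\tau^2+1+\hat\e^{-2}\pr_\sigma^2$, where $\tau$ is arclength. All surfaces and functions in the model will be even in $\sigma$.

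\subsection{Two spiraling lines}
For $i=1,2$, let $\ell_i(s)$ be the line
\[
\zeta=\zeta_i(x,s):=s^{-1}\cos(x-s)+(i-1)s^{-2}\sin(x-s).
\]
The two lines cross at $(s,1/s)$, at an angle $(1+o(1))s^{-2}$. In polar coordinates $(\rho,\theta)$ on the space of lines, the spirals $\ell_i$ are graphs $\theta=\theta_i(\rho)$, with $1/\rho=s+O(1/s)$ and $\theta_2-\theta_1=(\frac32+o(1))\rho$.

The path of the crossing has a neighborhood
\[
\mathcal T=\{x\geq s_0,\ |\eta|\leq5\},\qquad \eta=x^{10}(\zeta-1/x),
\]
which embeds in $B$. On $\mathcal T$ we always use this real-valued coordinate $x$. The next lemma says that the lines never return to a part of $\mathcal T$ which the crossing has left.

\begin{lem}\label{exposed}
If a point of $\mathcal T$ lies within distance $s^{-12}$ of $\ell_i(s)$, then either $|x-s|\leq7s^{-8}$ or $x\geq s+\frac1{4s}$. In the first case $\eta=i\,s^8(x-s)+o(1)$.
\end{lem}

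\begin{proof}
Let $D=\zeta_i(x,s)-1/x$, so that $|D|\leq5x^{-10}+Cs^{-12}$. If $x\leq s-1$, then $-D\geq 1/x-1/s-s^{-3}\geq x^{-2}/4$, which is impossible. With $h=x-s$ we have
\[
D=\frac{\cos h-1}{s}+\frac{(i-1)\sin h}{s^2}+\frac h{sx}.
\]
For $-1\leq h\leq0$ all three terms are nonpositive, so $|D|\geq|h|s^{-2}$. For $0\leq h\leq\frac1{4s}$ we get $D\geq\frac45hs^{-2}$. This proves the alternative, and the formula for $\eta$ follows by Taylor expansion.
\end{proof}

We also need nearby spirals. For $p=(p_1,p_2)$ in the unit ball of $\R^4$, put $\ell_i(s,p)=\ell_i(s)+s^{-M}p_i$, where $M$ is a large fixed number. A quantity is {\bf tamely} $O^*(\delta^k)$ if it and each of its derivatives in $(s,p)$ is $O^*(\delta^k)$.

By (M2), $F$ acts on lines through the potential $a_F(\ell)=\int_\ell F$, whose differential is $da_F(\xi)=\int_\ell \pr_\nu F\,J_\xi$. We can prescribe this differential along the two spirals. The proof is in Appendix \ref{A}.

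\begin{lem}\label{funk}
Let $k\geq1$, and let $c_i(s,p)$ be covectors at $\ell_i(s,p)$ which are tamely $O^*(\delta^k)$. There is a smooth function $F$ on $B$, depending smoothly on $p$, such that $da_F=c_i$ at $\ell_i(s,p)$ for large $s$, and every derivative of $F$ in $(x,\zeta,p)$ is $O^*(\delta^k)$ on $\{|\zeta|\leq s^{-1}+s^{-2}\}$. If $k=1$ and $c_i$ is dual to $-\pr_t\ell_i$, we can also arrange that $\Hess a_F\leq(\beta+1)\delta$ at $\ell_i(s,0)$.
\end{lem}

In particular, $F$ vanishes to infinite order on $\{\zeta=0\}$.

\subsection{Scherk towers}
The Scherk tower with half angle $\varphi$ is the minimal surface $\mathcal S_\varphi\subset\R^2\times S^1$ given by
\[
\cos^2\varphi\,\cosh\frac X{\cos\varphi}-\sin^2\varphi\,\cosh\frac Z{\sin\varphi}=\cos\sigma .
\]
We use it with $\varphi=(\frac12+o(1))s^{-2}$. Its second fundamental form $A_\varphi$ satisfies
\[
|A_\varphi|^2=2\Big[\cos\varphi\,\sin\varphi\,\Big(\cosh\frac X{\cos\varphi}+\cosh\frac Z{\sin\varphi}\Big)\Big]^{-2}.
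\]
Thus $|A_\varphi|\lesssim e^{-|X|/2}$ everywhere, and $|A_\varphi|\gtrsim1$ where $|X|\leq2$. Where $|X|\geq1$, the tower consists of four ends $Z=\pm h(X,\sigma)$, with
\begin{equation}\label{ends}
h=|X|\tan\varphi+2\sin\varphi\log\cot\varphi+O^*(e^{-|X|/2}),
\end{equation}
and this expansion may be differentiated in $X,\sigma,\varphi$. The Gauss map $\nu=(\nu_X,\nu_Z,\nu_\sigma)$ is a conformal diffeomorphism onto the unit sphere minus four points, and $|A_\varphi|^2dA$ is twice the spherical area form.

\begin{lem}\label{scherk}
For even functions on $\mathcal S_\varphi$ the following hold.
\begin{enumerate}
\item[(i)] $\int(1+|X|)^{-2}w^2\lesssim\int|\nabla w|^2+|A_\varphi|^2w^2$.
\item[(ii)] If $w$ is orthogonal to $1,\nu_X,\nu_Z$ in $L^2(|A_\varphi|^2dA)$, then $\int|A_\varphi|^2w^2\leq\frac13\int|\nabla w|^2$.
\item[(iii)] If the $C^{k,\alpha}$ norms of $f$ on unit balls are at most $(1+|X|)^{-3}$, then $\Delta w+|A_\varphi|^2w=f$ has a solution with $|w|\lesssim1+|X|$ and $|\nabla w|\lesssim1$, such that the $C^{k,\alpha}$ norms of $\nabla^2w$ on unit balls are $O^*((1+|X|)^{-3})$.
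\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the lower bound for $|A_\varphi|$ and Hardy's inequality on the ends. The Dirichlet integral is conformally invariant, the spectrum of the sphere is $0,2,6,\dots$, and $\nu_\sigma$ is odd. This gives (ii).

For (iii), let $u_\pm$ be $X$ times a cutoff function of the end $\{X\geq1,\ \pm Z>0\}$. The functions $f_\pm=(\Delta+|A_\varphi|^2)u_\pm$ decay exponentially. By Green's formula, their integrals against $(\nu_X,\nu_Z)$ are $2\pi\cos\varphi$ times the limiting normals of the two ends, and these normals have determinant $\pm\sin2\varphi$. After subtracting a combination of $f_\pm$ with coefficients $O^*(1)$, we may therefore assume $\int f\nu_X=\int f\nu_Z=0$.

By (i), $f$ defines a functional of norm $O^*(1)$ on $H^1(S^2)$, which annihilates the kernel of $\Delta_{S^2}+2$. So there is a solution of norm $O^*(1)$ in $H^1(S^2)$. By (i) and local estimates, $|w|\lesssim1+|X|$. By \eqref{ends}, the flat Laplacian of $w$ on each end is then $O^*((1+|X|)^{-3})$. Separation of variables shows that the second derivative of the $\sigma$-mean of $w$ obeys the same bound, and so does $w$ minus its mean. Schauder estimates finish the proof.
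\end{proof}

\section{Main result}

\subsection{Approximate flows}
We first glue a tower into the crossing of $\ell_1(s,p)$ and $\ell_2(s,p)$. Let $2\varphi$ be their acute angle, let $d$ be the distance in $B$ to the crossing, and let $\e_*=e^{-cx}$ evaluated at the crossing. Write normal coordinates at the crossing as $\e_*(X,Z)$, with the $X$-axis bisecting the acute angle. The surface $S_0(s,p)\subset B\times S^1$ is $\mathcal S_\varphi$ where $d\leq\frac14$, and is $(\ell_1\cup\ell_2)\times S^1$ where $d\geq\frac12$. In between, we cut off $h-|X|\tan\varphi$. This surface is closed, embedded and two-sided.

Each line, cut at the crossing, is an arc with arclength $\tau\in(0,\pi)$. Where $d\geq2\e_*$, the surface is a graph over the two arcs times $S^1$, so it has coordinates $(\tau,\sigma)$. Let $L_0$ be its operator $L$ for $F=0$. Define
\[
\varpi=1+\frac{\e^2}{(\e+d)^3}.
\]
Then $|A|\lesssim\varpi\lesssim(\e+d)^{-1}$ and $\int\varpi\,d\mu\lesssim1$. Let $\|f\|_\cY$ be the supremum of $\varpi^{-1}$ times the rescaled $C^{8,\alpha}$ norm of $f$ on balls of radius $\e$, and let
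\[
\|w\|_\cX=\sup\frac{|w|}{\e+d}+\sup|\nabla w|+\|\nabla^2w\|_\cY .
\]

To differentiate in $(s,p)$, we identify these surfaces. Lift $\pr_s$ to a vector field that moves points normally in the coordinates $(X,Z,\sigma)$ where $|X|\leq2$, preserves $(X,\sigma)$ where $|X|\geq1$ and $d\leq\frac34$, and preserves $(\tau,\sigma)$ where $d\geq\frac12$. These prescriptions are combined by a partition of unity. Lift each $\pr_{p_j}$ in the same way. Then identify the surfaces along the $s$-axis, and next along rays in $p$. The number $M$ is fixed so that the second identification has bounded distortion. By \eqref{ends}, the velocity fields and their gradients are tamely $O^*(1)$, and their second derivatives and $A$ are tamely $O^*(1)$ in $\cY$. Hence $L_0:\cX\to\cY$ is tamely $O^*(1)$.

Let $\chi_1,\dots,\chi_4$ be the functions $\cos\tau$ and $\sin\tau$ on each of the two arcs, multiplied by a nonnegative bump function supported in $1<\tau<2$.

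\begin{lem}\label{inverse}
The operator $T(w,m)=L_0w+\sum m_j\chi_j$ from $\cX\times\R^4$ to $\cY$ has a right inverse which is tamely $O^*(1)$.
\end{lem}

\begin{proof}
Fix $(s,p)$ and let $\|f\|_\cY\leq1$. Cut $f$ off so that it is unchanged for $d\leq\e^{5/6}$ and vanishes for $d\geq2\e^{5/6}$. On this set $\varpi\lesssim\e^{-1}(1+|X|)^{-3}$. Apply Lemma \ref{scherk}(iii), rescale, and cut the solution off at $d\approx\frac14$. This gives $w_1$ with $\|w_1\|_\cX\lesssim1$. For $d\leq\e^{5/6}$, replacing the Jacobi operator of the tower by $L_0$ causes an error $O^*(d\varpi+1)=O^*(\e^{1/2}\varpi)$. So, up to an error of norm $O^*(\e^{1/2})$, the function $f_2=f-L_0w_1$ is supported in $\{d\geq\frac12\e^{5/6}\}$. Its norm is $O^*(1)$.

On $\{d\geq\e^{7/8}\}$, the operator $L_0-L_c$ has norm $O^*(\e)$. Let $\bar f_2$ be the $\sigma$-mean of $f_2$. Choose $m=O^*(1)$ so that $\bar f_2-\sum m_j\chi_j$ is orthogonal to $\cos\tau$ and $\sin\tau$ on both arcs. The solution of $u''+u=\bar f_2-\sum m_j\chi_j$ which vanishes near $\tau=0$ then also vanishes near $\tau=\pi$. Since $\int\varpi\,d\tau\lesssim1$, we have $\|u\|_\cX\lesssim1$.

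On functions of zero $\sigma$-mean, $-L_c\geq C^{-1}\e^{-2}$, and the Dirichlet Green's function decays exponentially at scale $\e$. So the solution of $L_cu=f_2-\bar f_2$ is $O^*(\e^2\varpi)$, has second derivatives $O^*(\varpi)$, and can be cut off at $d\approx2\e^{7/8}$ with negligible error.

We have found a right inverse up to an error of norm $O^*(\e^{1/2})$, and a Neumann series makes it exact. Since $T$ is tame, another Neumann series extends it tamely to a ball of radius $s^{-C}$ in the parameters. Finally, we average these local right inverses with a partition of unity.
\end{proof}

For $w$ small in $\cX$, consider the normal graphs of $w$ over $S_0(s,p)$, taken in the metric with $F=0$. Let $\cE(w,F)=V+\cH$ be the error of this family in the model flow equation.

\begin{prop}\label{approx}
For every $K\geq2$, there are $F$ as in Lemma \ref{funk} with $k=1$, and $w$ tamely $O^*(\delta)$ in $\cX$, such that $\cE(w,F)$ is tamely $O^*(\delta^K)$ in $\cY$. Moreover,
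\begin{equation}\label{ode}
\pr_t\ell_i=-\nabla a_F(\ell_i)+O^*(\delta^2)\ \text{ tamely},\qquad \Hess a_F\leq(\beta+2)\delta\ \text{ at }\ell_i(s,0).
\end{equation}
\end{prop}

\begin{proof}
All bounds in this proof are tame. Suppose that $w,F$ are $O^*(\delta)$ and $w',F'$ are $O^*(\delta^k)$. Then
\begin{equation}\label{step}
\cE(w+w',F+F')=\cE(w,F)-L_0w'+\pr_\nu F'+O^*(\delta^{k+1})\quad\text{in }\cY .
\end{equation}
Indeed, $\cH$ is affine in $\nabla^2w$, $A$ and $w\nabla A$, all of which are $O^*(\varpi)$, with coefficients that are smooth in the position, $\nabla w$ and $wA$. The change in $V$ is $\delta\,\pr_sw'+O^*(\delta)(|\nabla w'|+|A||w'|)$. The effect of $F'$ through $\hat\e$ is $O^*(\e^4\delta^k\varpi)$.

Next, let $b(\tau)=O^*(\delta^k)$ be a smooth function on the two closed arcs. By Lemma \ref{funk}, there is $F'=O^*(\delta^k)$ such that $b+\pr_\nu F'$ is orthogonal to $\cos\tau$ and $\sin\tau$ on both arcs. The solution of $u''+u=b+\pr_\nu F'$ with zero Cauchy data at $\tau=0$ then has zero Cauchy data at $\tau=\pi$. Cut it off at $|X|\approx2$ to get a function $w''=O^*(\delta^k)$ in $\cX$. Extend $b$ to $S_0$ by the same cutoff. The function $b+\pr_\nu F'-L_0w''$ on $S_0$ is $O^*(\e\delta^k)$ for $d\geq\e^{3/4}$. It is $O^*(\delta^k)$ for $d\leq\e^{3/4}$, where $\varpi\gtrsim\e^{-1/4}$. Hence
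\begin{equation}\label{stepB}
b+\pr_\nu F'-L_0w''=O^*(\e^{1/4}\delta^k)\quad\text{in }\cY .
\end{equation}

Now we iterate. By \eqref{ends}, the surface $S_0$ has $|\cH|\lesssim e^{-d/(2\e_*)}+\e\lesssim\e\varpi$ when $F=0$. So, up to $O^*(\delta^2)$ in $\cY$, the initial error $\cE(0,0)$ is the normal velocity $b$ of the two lines. Apply \eqref{stepB} to this $b$, using the last statement of Lemma \ref{funk}, and then \eqref{step}. The error becomes $O^*(\delta^2)$.

If the error is $O^*(\delta^k)$ with $k\geq2$, Lemma \ref{inverse} writes it as $L_0w'+\sum m_j\chi_j$ with $w',m=O^*(\delta^k)$. Apply \eqref{stepB} to $b=\sum m_j\chi_j$. By \eqref{step}, adding $w'+w''$ to $w$ and $F'$ to $F$ reduces the error to $O^*(\delta^{k+1})$. Every change of $F$ after the first is $O^*(\delta^2)$, which gives \eqref{ode}.
\end{proof}

\subsection{The linearized flow}
Take $K$ so large that $\delta^K\leq\e^{10}$, and let $S(t,p)$ be the surfaces given by Proposition \ref{approx}. From now on $F$ is the function for $p=0$, and $S(t)=S(t,0)$. We parametrize $S(t)$ by normal motion, and write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(d\mu)$.

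The linearization of $V+\cH$ at $S(t)$ is $\cP=\pr_t-L$. Here we have added to $U$ the term $\frac12(\pr_t\hat g_t)(\nu,\nu)$. The metric depends on $t$ only where $\nu_\sigma=O^*(\delta)$, so this term is $O^*(\delta^3)$. Since $W\hat\e$ does not depend on $t$ and $V=O^*(\delta)$, we also have $\pr_t\,d\mu=O^*(\delta^2)\,d\mu$.

Let $f_j$, $1\leq j\leq4$, be the normal component of $\pr_{p_j}S$ at $p=0$, and let $\xi_j=(\pr_{p_j}\ell_1,\pr_{p_j}\ell_2)$. Differentiating the equation $V+\cH=\cE$ in $p$, and using tameness, we get
\begin{equation}\label{fj}
\begin{gathered}
\cP f_j=-\pr_\nu\pr_{p_j}F+O^*(\delta^2),\qquad |f_j|\lesssim1,\qquad |\pr_tf_j|+|Lf_j|\lesssim\delta\varpi,\\
f_j=J_{\xi_j}+O^*(\delta)\quad\text{where }d\geq\e^{1/2}.
\end{gathered}
\end{equation}
Let $\cZ$ be the span of the $f_j$. To $z=\sum\alpha_jf_j$ we associate $\xi=\sum\alpha_j\xi_j$. Then $\|z\|^2=(2\pi+o(1))|\xi|^2$.

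Put $q(u)=-\ip{Lu}{u}$ and $\|u\|_\varpi^2=\int\varpi u^2d\mu$. Let $\lambda$ be the top eigenvalue of $L$, with normalized eigenfunction $\psi$. We have $\lambda\lesssim\e^{-2}$. Testing with a function that equals $1$ for $|X|\leq s$ and $0$ for $|X|\geq2s$ gives $\lambda\gtrsim\e^{-2}$.

\begin{lem}\label{coercive}
The other eigenvalues of $L$ on even functions are at most $1$. If $z\in\cZ$, then $|\ip z\psi|\lesssim\delta\e^{3/2}\|z\|$. If $v$ is orthogonal to $\cZ$, then
\[
q(v)\geq s^{-C}\|v\|_\varpi^2-2\lambda\ip v\psi^2 .
\]
\end{lem}

\begin{proof}
Let $R=\e^{-1/2}$. Let $\mathcal V$ be the space of even functions $u$ satisfying five conditions: $u$ is orthogonal to $|A_\varphi|^2$, $|A_\varphi|^2\nu_X$ and $|A_\varphi|^2\nu_Z$ on the part $|X|\leq R$ of the tower, and $\int u\sin\tau\,d\tau d\sigma=0$ on the part $d\geq\e^{1/2}$ of each arc. We first show that
\begin{equation}\label{V}
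q(u)\gtrsim\|u\|_\varpi^2\qquad\text{for }u\in\mathcal V .
\end{equation}
Write $D=\int|\nabla u|^2d\mu$. Since $S(t)$ is a graph of size $O^*(\delta)$ in $\cX$,
\[
U\leq1+\e_*^{-2}|A_\varphi|^2\,\mathbf 1_{\{|X|\leq R\}}+O^*(\delta)(\e+d)^{-2}.
\]
Some unit interval of $R\leq|X|\leq2R$ carries at most $2D/R$ of the Dirichlet integral. Interpolate $u$ there to a constant on each end. This gives a function on the whole tower with Dirichlet integral at most $(1+o(1))D$ after rescaling. It satisfies the hypothesis of Lemma \ref{scherk}(ii) up to a relative error $O^*(e^{-R})$. So the middle term of $U$ contributes at most $(\frac13+o(1))D$ to $\int Uu^2$.

Hardy's inequality now gives $\int(\e+d)^{-2}u^2d\mu\lesssim D$. Hence the last term contributes $o(1)D$, and $\|u\|_\varpi^2\lesssim D$. Also, the $\sigma$-mean of $u$ at $d=\e^{1/2}$ is $O^*(\e^{1/4})D^{1/2}$. The second Dirichlet eigenvalue of $(0,\pi)$ is $4$, so the two remaining conditions give $\|u\|^2\leq(\frac14+o(1))D$. Thus $q(u)\geq(\frac5{12}-o(1))D$, and \eqref{V} follows.

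By \eqref{fj}, $|q(z,u)|\lesssim\delta\|z\|\|u\|_\varpi$ for $z\in\cZ$. Taking $u=\psi$, for which $\|\psi\|_\varpi\lesssim\e^{-1/2}$, gives the bound for $\ip z\psi$. Set
\[
q'(u)=q(u)+\lambda\ip u\psi^2,\qquad \|u\|_*^2=\|u\|_\varpi^2+\lambda\ip u\psi^2 .
\]
Then $\psi$ is in the kernel of $q'$. Moreover, $\|z\|_*\lesssim\|z\|$, and $q'(z,u)=q(z,u-\ip u\psi\psi)=O^*(\delta)\|z\|\|u\|_*$. Suppose $u=u_0+z+\kappa\psi$ with $u_0\in\mathcal V$ and $z\in\cZ$. By \eqref{V},
\[
q'(u)\geq s^{-C}\|u_0\|_*^2-Cs^C\delta\|z\|^2 .
\]
Let $\Pi$ be the orthogonal projection to $\cZ$. Pairing the decomposition with $z$ and with $\psi$ gives
\[
\|z\|\lesssim\|\Pi u\|+\|u_0\|_*+\e|\ip u\psi|,\qquad |\kappa|\lesssim|\ip u\psi|+\e(\|u_0\|_*+\|z\|).
\]
For $u=0$, these inequalities force $u_0=z=0$ and $\kappa=0$. Since $\mathcal V$ has codimension at most $5$, every $u$ has such a decomposition. We conclude that $q'(u)\geq-\|u\|^2$, which bounds the other eigenvalues. If $\Pi u=0$, we also get $\|u\|_\varpi\lesssim\|u_0\|_*+\e^{-1/2}|\ip u\psi|$, and the last statement follows.
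\end{proof}

Below, $|\cdot|_{k,\alpha}(t)$ denotes the parabolic H\"older norm on a time interval of length $\e^2$ around $t$.

\begin{prop}\label{linear}
There are $C_1$ and $\Lambda_0$, independent of $K$, with the following property. For $\Lambda\geq\Lambda_0$ and $s_0$ large, there is a linear map $f\mapsto w$ such that $\cP w=f$ for $t\geq t_0$ and
\[
\sup_te^{(\Lambda-C_1)s}|w|_{4,\alpha}\leq\sup_te^{\Lambda s}|f|_{2,\alpha}.
\]
\end{prop}

\begin{proof}
Let $\cP w=f$. Write $w=z+v$ with $z=\sum\alpha_jf_j\in\cZ$ and $v\perp\cZ$, and put $\kappa=\ip w\psi$. We derive three differential inequalities.

The coefficients of $L$ change at a relative rate $O^*(\delta/\e)$, and the spectral gap below $\lambda$ is at least $s^{-C}\e^{-2}$. Hence $\|\pr_t\psi\|\lesssim\delta/\e$. So $\dot\kappa=\lambda\kappa+O^*(\delta\e^{-1}\|w\|+\|f\|)$, and
\begin{equation}\label{i1}
\tfrac d{dt}\kappa^2\geq\lambda\kappa^2-O^*(\delta^2\|w\|^2+\|f\|^2).
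\end{equation}
Next, pair the equation with $v$. Since $\cP f_j=O^*(\delta)$, Lemma \ref{coercive} gives
\begin{equation}\label{i2}
\tfrac d{dt}\|v\|^2\leq-s^{-C}\|v\|_\varpi^2+O^*(\lambda\kappa^2+\delta^2\|w\|^2+\|f\|^2).
\end{equation}
Finally, pair the equation with $f_k$. Since $\ip v{f_k}=0$, \eqref{fj} gives
\[
\ip{\cP v}{f_k}=-\ip v{(\pr_t+L)f_k}+O^*(\delta^2)\|v\|=O^*(\delta)\|v\|_\varpi .
\]
It also gives
\[
\ip{\cP z}{f_k}=2\pi\Big\langle\sum_j\big(\dot\alpha_j\xi_j-\alpha_j\nabla\pr_{p_j}a_F\big),\xi_k\Big\rangle+O^*(\delta|\dot\alpha|+\delta^2|\alpha|).
\]
Differentiating \eqref{ode} in $p_j$ shows that $-\nabla\pr_{p_j}a_F=D_t\xi_j+\Hess a_F(\xi_j)+O^*(\delta^2)$, where $D_t$ is the covariant derivative. Therefore
\[
D_t\xi+\Hess a_F(\xi)=O^*(\delta^2|\xi|+\delta\|v\|_\varpi+\|f\|).
\]
By the Hessian bound in \eqref{ode}, with $C_0=2\beta+6$,
\begin{equation}\label{i3}
\tfrac d{dt}|\xi|^2\geq-C_0\delta|\xi|^2-\|v\|_\varpi^2-O^*(\delta^{-1}\|f\|^2).
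\end{equation}

Put $\Phi=\delta^{-1/2}\|v\|^2-|\xi|^2-\delta^{-3/4}\kappa^2$. For $\Lambda\geq C_0+10$ and $s$ large, \eqref{i1}--\eqref{i3} give
\begin{equation}\label{lyap}
\tfrac d{dt}\big(e^{2\Lambda s}\Phi\big)\leq e^{2\Lambda s}\big(-\delta\|w\|^2+\delta^{-2}\|f\|^2\big).
\end{equation}
If $w(t_0)\in\cZ+\R\psi$, then $\|v\|\leq2|\kappa|+\e\|z\|$ at $t_0$, so $\Phi(t_0)\leq-C^{-1}\|w(t_0)\|^2$. If $\xi=0$ and $\kappa=0$ at a time $t_1$, then $\Phi(t_1)\geq0$. Under these two conditions, \eqref{lyap} gives
\begin{equation}\label{L2}
C^{-1}e^{2\Lambda s_0}\|w(t_0)\|^2+\int_{t_0}^{t_1}e^{2\Lambda s}\delta\|w\|^2dt\leq\int_{t_0}^{t_1}e^{2\Lambda s}\delta^{-2}\|f\|^2dt .
\end{equation}
The case $f=0$ shows that the five terminal conditions are independent on the five-dimensional space of initial data. So they can be satisfied for every $f$. Letting $t_1\to\infty$, we obtain a solution satisfying \eqref{L2} on $[t_0,\infty)$. By \eqref{lyap} with a slightly smaller $\Lambda$, it is the only solution with initial data in $\cZ+\R\psi$ and finite weighted norm. Hence it depends linearly on $f$.

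The geometry of $S(t)$ is bounded by fixed powers of $\e^{-1}$. So \eqref{L2}, applied with $\Lambda-1$, and local parabolic estimates give the stated bound.
\end{proof}

\subsection{The model flow}
\begin{prop}\label{model}
There are $F$ and, for $s_0$ large, a smooth embedded model flow $\hat S(t)$, $t>t_0$, with the following properties for $s\geq s_0+1$. Over $s+s^{-12}\leq x\leq s+\pi-s^{-12}$ it consists of two graphs $\zeta=\hat u_i(x,\sigma,t)$. The rest lies within distance $2s^{-12}$ of the crossing, and its $\mu$-measure tends to zero. The $\sigma$-means $\bar u_i$ satisfy:
\begin{enumerate}
\item[(a)] The derivatives of $\bar u_i-\zeta_i$ in $(x,s)$ of order at most $2$ are $O^*(\delta)$. All derivatives of $\bar u_i$ of order $k$ are at most $C_k\e^{-C_k}$.
\item[(b)] All derivatives of order $k$ of $\hat u_i-\bar u_i$, and of the error of $\bar u_i$ in the flow equation, are at most $C_k\exp(-\e^{-1/3})$.
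\end{enumerate}
\end{prop}

\begin{proof}
The normal graph of $w$ over $S(t)$ is a model flow if $\cP w=-\cE+Q(w)$, where $Q$ is quadratic:
\[
|Q(w)-Q(w')|_{2,\alpha}\leq e^{C_2s}(|w|_{4,\alpha}+|w'|_{4,\alpha})|w-w'|_{4,\alpha}.
\]
The constant $C_2$ does not depend on $K$. Fix $\Lambda\geq\Lambda_0+2C_1+C_2+100$, and then $K$ so large that $|\cE|_{2,\alpha}\leq e^{-\Lambda s}$. By Proposition \ref{linear} and the contraction principle, there is a solution with $|w|_{4,\alpha}\leq2e^{-(\Lambda-C_1)s}$. Together with Proposition \ref{approx} and interior regularity, this gives everything except (b).

Translation in $\sigma$ is a symmetry of the model. So $\pr_\sigma\hat u_i$ solves a homogeneous linear parabolic equation, and its $\sigma$-mean is zero. Where $d\geq s^{-13}$, this equation converges after rescaling by $\hat\e$ to the heat equation on $\R\times S^1$. A bounded ancient solution of the latter with zero $\sigma$-mean vanishes. By compactness, there is $R$ such that for large $s$ the value of $|\pr_\sigma\hat u_i|$ at a point is at most half its supremum on the backward parabolic cylinder of radius $R\e$. Iterating $\lfloor\e^{-1/2}\rfloor$ times and applying interior estimates proves the bound for $\hat u_i-\bar u_i$. Since $\hat u_i$ is an exact solution, the bound for the error follows.
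\end{proof}

\subsection{Correction of the metric}
We now transplant $\hat S(t)$ to $N_0$. Errors will be measured by
\[
\omega_\theta(s)=\exp\Big(-\exp\Big(\frac\beta2\Big(s+\frac\theta s\Big)\Big)\Big),\qquad 0\leq\theta\leq1 .
\]
We use three properties. First, $\exp(-\e^{-1/3})\leq\omega_1$. Second, $|\pr_t\log\omega_\theta|\lesssim\delta^{1/2}$. Third, if $\theta>\theta'$, then $\omega_\theta/\omega_{\theta'}$ is eventually smaller than any power of $\e$, even if one argument is shifted by $O(s^{-8})$.

We regard $\bar u_i$ and $\hat u_i$ as functions of $(x,y,t)$. For $\hat u_i$ we do this only within distance $1$ of the crossing, as in (M1). By Lemma \ref{exposed}, as the crossing goes by, each sheet sweeps once through the two strips $1<|\eta|<\frac92$ beside its path. The next lemma corrects both sheets at once. It is proved in Appendix \ref{B}.

\begin{lem}\label{twofol}
Let $u_1,u_2$ be functions of $(x,y,t)$, defined for $\frac14\leq s^8|x-s|\leq5$ and $s\geq s_0+3$. Suppose that the derivatives of order $k$ of $u_i-\bar u_i$ are at most $C_k\omega_{1/11}(s)$ for all $k\geq0$. Suppose also that the graph of $u_i$ moves by mean curvature in $g_F$ except where $2\leq i\,s^8|x-s|\leq3$. Then there is a smooth symmetric tensor $\gamma'$ on the part $x\geq s_0+4$ of $\mathcal T\times T^2$, supported in $\{\frac65\leq|\eta|\leq4\}$, such that both graphs move by mean curvature in $g_F+\gamma'$. It satisfies $|\nabla^k\gamma'|\leq C_k'\omega_{1/13}(x)$, and depends continuously on $(u_1,u_2)$ in $C^\infty_{\rm loc}$.
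\end{lem}

At other times the sheets also cross these strips, and they feel the correction. We account for this by a fixed point argument.

\begin{prop}\label{exact}
For $s_0$ large, there is a smooth tensor $\gamma$ on $N_0$, vanishing to infinite order on $\{\zeta=0\}$, and a smooth embedded mean curvature flow $M_0(t)$ in $(N_0,g_F+\gamma)$ for $s\geq s_0+6$. Within distance $s^{-9}$ of the crossing, $M_0(t)$ is the preimage of $\hat S(t)$. Elsewhere it consists of two graphs $\zeta=u_i(x,y,t)$ with $|u_i-\bar u_i|_{2,\alpha}\leq\omega_0(s)$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of symmetric tensors $\gamma$ on $\mathcal T\times T^2$ that are supported in $\{\frac65\leq|\eta|\leq4,\ x\geq s_0+4\}$ and have local $C^{3,1}$ norm at most $\omega_0(x)$. It is convex, and compact in $C^3_{\rm loc}$. We define a map from $\mathcal K$ to itself in three steps.

\emph{Step 1: the outer problem.} Let $\chi$ be a cutoff function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Given $\gamma\in\mathcal K$, put
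\[
g^t=g_F+\chi\big(8s(x-s)\big)\gamma .
\]
The added term is at most $\e^{-1}\omega_{1/8}(s)$ in $C^3$. By Lemma \ref{exposed}, near the line $\ell_i(s)$ we have $g^t=g_F+\gamma$, except where $|x-s|\leq7s^{-8}$. Within distance $s^{-7}$ of the crossing we have $g^t=g_F$.

Let $\mathcal Q(u)=0$ be the equation for the graph $\zeta=u(x,y,t)$ to move by mean curvature in $g^t$. We solve
\begin{equation}\label{outer}
\mathcal Q(\bar u_i+v_i)=\big(1-\chi(s-s_0)\big)\mathcal Q(\bar u_i)\quad\text{for } s+s^{-9}<x<s+\pi-s^{-9},
\end{equation}
with $v_i=0$ on the lateral boundary and at $s=s_0+1$. By (M2) and Proposition \ref{model}(b), $|\mathcal Q(\bar u_i)|_{0,\alpha}\leq\omega_{1/9}$.

Lines are the solutions of $u_{xx}+u=0$. So by Proposition \ref{model}(a), the linearization at $\bar u_i$ for the metric $g_F$ is
\[
\pr_tv-(1+o(1))(v_{xx}+v)-(1+o(1))\Delta_{\rm fiber}v+O^*(\delta)v_x+O^*(\delta)v .
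\]
The function $b=\omega_{1/9}(s)\cos\big((1+s^{-10})(x-s-\frac\pi2)\big)$ is at least $C^{-1}s^{-9}\omega_{1/9}$ on the domain, and this operator sends it to a function at least $s^{-10}b$. By the maximum principle and Schauder estimates, the linear Dirichlet problem has an inverse with weight $\omega_{1/9}$, which loses only a fixed power of $\e$. The remaining terms in \eqref{outer} are quadratic in $(v_i,\,g^t-g_F)$. By the contraction principle, \eqref{outer} has a unique solution with $|v_i|_{2,\alpha}\leq\omega_{1/10}$. It solves $\mathcal Q=0$ for $s\geq s_0+2$.

Where $\frac14\leq s^8\dist(x,s+\pi\Z)\leq5$, the equation does not involve $\gamma$. So interior regularity bounds the derivatives of $v_i$ of every order $k$ there by $C_k\omega_{1/11}$, uniformly in $\gamma$. This is why no derivatives are lost.

\emph{Step 2: interpolation.} Let $\chi_i=\chi\big(i\,s^8\dist(x,s+\pi\Z)-1\big)$, and put
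\[
u_i=(1-\chi_i)\hat u_i+\chi_i(\bar u_i+v_i).
\]
These graphs fit together with the preimage of $\hat S(t)$ near the crossing, and form a closed hypersurface $M_0(t)$. It is embedded, because the distance between the two lines is at least $C^{-1}s^{-11}$ wherever we have changed $\hat S(t)$. By (M1), it moves by mean curvature in $g^t$ except where $2\leq i\,s^8|x-s|\leq3$.

\emph{Step 3: the new tensor.} Apply Lemma \ref{twofol}, and multiply $\gamma'$ by $\chi(x-s_0-3)$. The result lies in $\mathcal K$ if $s_0$ is large, because $C_4'\omega_{1/13}$ is much smaller than $\omega_0$.

By uniqueness in Step 1 and the uniform estimates, this map is continuous. The Schauder--Tychonoff theorem gives a fixed point $\gamma$. By Lemma \ref{twofol}, its extension by zero to $N_0$ is smooth and vanishes to infinite order on $\{\zeta=0\}$.

Let $s\geq s_0+6$. By Lemma \ref{exposed}, each point of $M_0(t)$ is of one of three kinds. If it lies outside the part $|x-s|\leq7s^{-8}$ of $\mathcal T$, then $g_F+\gamma=g^t$ near it, and Step 1 applies. If it lies in that part with $1<|\eta|<\frac92$, then Lemma \ref{twofol} applies. At the remaining points $\gamma$ vanishes and $g^t=g_F$, so (M1) or Step 1 applies. Thus $M_0(t)$ is a mean curvature flow in $g_F+\gamma$.
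\end{proof}

\subsection{Multiplicity $2$ convergence}
\begin{proof}[Proof of Theorem \ref{main}]
Pass to the double cover of $N_0$ in which $x$ is taken modulo $2\pi$. It is $\Sigma\times\R$, where $\Sigma=\{\zeta=0\}$ is a closed connected torus bundle over a circle. Embed $\Sigma\times[-1,1]$ in $N=\Sigma\times S^1$, and extend the lift of $g_F+\gamma$ to a smooth metric $g$ on $N$.

Along $\Sigma$, the metric $g$ agrees to infinite order with $g_0$, the metric with $F=0$. The reflection $\zeta\mapsto-\zeta$ is an isometry of $g_0$, so $\Sigma$ is totally geodesic. In $g_0$, the parallel hypersurface $\{\zeta=r\}$ has volume $(1+r^2)^{-1/2}|\Sigma|$. Hence $\Sigma$ is unstable.

Let $M(t)$ be the preimage of $M_0(t)$, with time shifted to start at $0$. It is a smooth embedded immortal flow. It consists of two sheets joined by two towers, so it is connected. It lies in $\{|\zeta|\leq2/s\}$. By Propositions \ref{model} and \ref{exact}, over the set $\dist(x,s+\pi\Z)\geq s^{-7}$ it consists of two graphs whose $C^1$ norms tend to zero, and the volume of the rest tends to zero. As $t\to\infty$ we have $s\to\infty$. So $M(t)\to\Sigma$ in the Hausdorff distance and $M(t)\to2\Sigma$ as varifolds. The two tori $\{x\in s+\pi\Z\}$ move with speed $\delta\to0$, so interior estimates give smooth convergence at any fixed distance from them.

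This proves the theorem for $n=3$. For $n>3$, take the product of $N$, $\Sigma$ and $M(t)$ with a flat torus of dimension $n-3$.
\end{proof}

\appendix
\section{Integrals over lines}\label{A}
We prove Lemma \ref{funk}. It is enough to work near $\ell=0$ and $\zeta=0$, and then cut off. Call a function of $\rho>0$ \emph{$k$-flat} if it and each of its derivatives is bounded by $C\rho^{-C}e^{-k\beta/\rho}$. Along the spirals, a quantity is $k$-flat exactly when it is tamely $O^*(\delta^k)$.

We first construct the potential $a$. Let $A_i(\rho)$ be the integral of $c_i$ along the $i$-th spiral, starting from the origin. Put $e_i=1-\cos(\theta-\theta_i(\rho))$. For $j\neq i$, the functions $e_j$ and $e_j\sin(\theta-\theta_i)$ vanish to second order on the $j$-th spiral, and $e_j\geq C^{-1}\rho^2$ on the $i$-th. So there is a trigonometric polynomial $a$ of degree $2$ in $\theta$, with $k$-flat coefficients, such that $a=A_i$ and $\pr_\theta a=c_i(\pr_\theta)$ on the $i$-th spiral. By the chain rule, $da=c_i$ there.

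Suppose $\nabla a=-\pr_t\ell_i$ on the spirals, and let $\mathbf t$ be the unit tangent. Then
\[
\Hess a(\mathbf t,\mathbf t)=-\pr_t\log|\pr_t\ell_i|=(\beta+o(1))\delta,
\]
and the other entries of the Hessian are $O^*(\delta)$. Subtract $\rho^{-M'}e^{-\beta/\rho}e_1e_2$ from $a$. On the spirals this changes only the normal-normal entry of the Hessian. For $M'$ large, it gives $\Hess a\leq(\beta+1)\delta$.

It remains to find $F$ with $a_F=a$. Write $a=(1+\rho^2)^{1/2}\sum_{|m|\leq2}a_m(\rho)e^{im\theta}$, and look for
\[
F=(1+\zeta^2)\sum_{|m|\leq2}F_m(\zeta)e^{imx},\qquad F_m(-\zeta)=(-1)^mF_m(\zeta).
\]
The arclength element of a line is $(1+\rho^2)^{1/2}(1+\zeta^2)^{-1}dx$. So, with $T_m$ the Chebyshev polynomial of degree $|m|$, we must solve
\[
a_m(\rho)=2\int_0^1F_m(\rho u)\frac{T_m(u)}{\sqrt{1-u^2}}\,du .
\]
Following Cormack \cite{Cor63}, we use the identity
\[
\int_r^RT_m(r/\rho)\,T_m(R/\rho)\frac{\rho\,d\rho}{\sqrt{(\rho^2-r^2)(R^2-\rho^2)}}=\frac\pi2\qquad(0<r<R),
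\]
which is elementary for $|m|\leq2$. By Fubini's theorem, the formula
\[
F_m(\zeta)=\frac1\pi(1+\zeta\pr_\zeta)\int_0^1a_m(\zeta u)\frac{uT_m(1/u)}{\sqrt{1-u^2}}\,du\qquad(\zeta>0)
\]
gives a left inverse. Both operators are built from $\zeta\pr_\zeta$ and convolutions on the multiplicative group. So they commute, and the formula is also a right inverse. It preserves $k$-flatness, and every step is smooth in $p$. This proves the lemma. \qed

\section{Two foliations in a strip}\label{B}
We prove Lemma \ref{twofol} in the strip $\eta>0$; the other strip is treated in the same way. Each family of graphs foliates the strip, with normal speed $(1+o(1))\,i\,\delta s^{-2}$. Let $t_1,t_2$ be the arrival times. The two foliations are transverse, so $(t_1,t_2,y)$ are coordinates. In these coordinates, $g_F$, its inverse and their derivatives are bounded by powers of $\e^{-1}$. Put
\[
t=\tfrac12(t_1+t_2),\qquad r=\tfrac12(t_2-t_1),\qquad r_0(t)=\tfrac14s^{-8}\delta^{-1}.
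\]
Then $r/r_0=\eta+o(1)$ and $\pr_2-\pr_1=\pr_r$.

For a metric with volume density $m$, define $P,Q,G$ and vector fields $Y_1,Y_2$ in the $y$ directions by
\[
m\frac{\nabla t_1}{|\nabla t_1|}=P\pr_1+\frac GP\pr_2+Y_1,\qquad m\frac{\nabla t_2}{|\nabla t_2|}=\frac GQ\pr_1+Q\pr_2+Y_2 .
\]
That is, $P=m|\nabla t_1|$, $Q=m|\nabla t_2|$ and $G=m^2\ip{\nabla t_1}{\nabla t_2}$. The data $(P,Q,G,Y_1,Y_2,m)$ give the first two rows of the inverse metric. Together with the conformal class of its Schur complement, which we keep fixed, they determine the metric smoothly.

The level sets of $t_i$ move by mean curvature when $\dv(\nabla t_i/|\nabla t_i|)=-1/|\nabla t_i|$. The two equations read $D_1=D_2=-m^2$, where
\begin{align*}
D_1&=P\pr_1P+\pr_2G-G\,\pr_2\log P+P\dv_yY_1,\\
D_2&=Q\pr_2Q+\pr_1G-G\,\pr_1\log Q+Q\dv_yY_2 .
\end{align*}
It suffices to arrange $D_1=D_2$, since we can then define $m=\sqrt{-D_1}$.

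For $g_F$, the functions $D_1+m^2$ and $\Theta=D_1-D_2$ are supported in $\{1.9\leq r/r_0\leq3.1\}$. Their derivatives of order $k$ are at most $C_k\omega_{1/12}$. Up to a common constant and negligible errors, $P$ and $Q$ are $e^F$ times the normal speed of the other sheet, divided by the sine of the angle between the sheets. So the formula for $\zeta_i$ and Proposition \ref{model}(a) give
\begin{equation}\label{PQ}
P=(2+o(1))Q,\qquad |\pr_j\log P|+|\pr_j\log Q|\leq Cs\delta .
\end{equation}

Let $f$ and $k$ be functions of $(t,r)$, and let $Y$ be a vector field in the $y$ directions. Replace $(P,Q,G,Y_1,Y_2)$ by
\[
\big(e^fP,\ e^fQ,\ e^{2f}(G+k),\ e^fY_1,\ e^f(Y_2+Y)\big).
\]
With $b=\pr_1\log Q-\pr_2\log P$, the equation $D_1=D_2$ becomes
\begin{equation}\label{Y}
Q\dv_yY=\Theta+\pr_rk+(b+\pr_rf)k+\Big(G-\frac{P^2+Q^2}2\Big)\pr_rf+\frac{P^2-Q^2}2\pr_tf .
\end{equation}
Let $[\,\cdot\,]$ be the average over $T^2$ with weight $1/Q$. If the right side of \eqref{Y} has zero average, we solve for $Y$ by inverting the Laplacian in $y$, and this does not enlarge the support in $(t,r)$.

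Take $f=\alpha(t)\phi(r/r_0)$, where $\phi\geq0$ is a bump function supported in $(\frac32,\frac72)$. The vanishing of the average is a linear ODE for $k$ in the variable $r$. Its integrating factor is $I=\exp(f+\int[b]\,dr)$, which lies between $\frac12$ and $2$ for small $\alpha$ by \eqref{PQ}. The solution that vanishes for $r\leq\frac32r_0$ also vanishes for $r\geq\frac72r_0$ exactly when
\[
\int I\,\Big[\Theta+\Big(G-\frac{P^2+Q^2}2\Big)\pr_rf+\frac{P^2-Q^2}2\pr_tf\Big]dr=0 .
\]
By \eqref{PQ} and $|G|\leq PQ$, this is a scalar equation
\[
\dot\alpha=a_1(t,\alpha)\,\alpha+a_2(t,\alpha),\qquad |a_1|+|\pr_\alpha a_1|\lesssim\delta,\qquad |a_2|+|\pr_\alpha a_2|\leq\e^{-C}\omega_{1/12}.
\]
The weight $\omega_{1/12}$ decays at a rate comparable to $\delta^{1/2}$, which is much larger than $|a_1|$. So integration from $t=\infty$ is a contraction, and gives a unique solution with $|\alpha|\leq\e^{-C}\omega_{1/12}$. Differentiating the equations gives bounds $C_j\e^{-C_j}\omega_{1/12}$ for the derivatives of order $j$ of $\alpha$, $k$, $Y$, and of the change in $m$.

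The new data agree with the old outside $\{\frac32\leq r/r_0\leq\frac72\}$. They define a metric $g_F+\gamma'$ with the stated bounds, and each step depends continuously on $(u_1,u_2)$. \qed

\end{document}
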